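\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\im}{im}

\title[Theta operators on Ekedahl--Oort strata]{Theta operators on all Ekedahl--Oort strata of Shimura varieties of Hodge type}
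\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Hecke-equivariant weight shifting operators on every positive-dimensional Ekedahl--Oort stratum, and flag stratum, of a Shimura variety of Hodge type at an odd hyperspecial prime. Below the open stratum, such operators were constructed by La Porta for signature $(n-1,1)$ at a split prime. We find their exact poles along the boundary. On an Ekedahl--Oort stratum each operator is either nilpotent or periodic, and in period $p-1$ its theta cycles have the shapes found by Tate and Jochnowitz. The periodic operators act on the automorphic bundles themselves, and not only on graded sheaves. This cannot be achieved in general: La Porta's operators on the lower strata are nilpotent and, in non-scalar weight, have no Hecke-equivariant lift.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

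\subsection{Motivation}
Katz's operator $\theta$ raises the weight of a mod $p$ modular form by $p+1$, see \cite{katzresult}. Its iterates run through the \emph{theta cycles} of Tate and Jochnowitz \cite{joch}, which enter Edixhoven's work on the weight in Serre's conjecture \cite{edix}. There are analogues of $\theta$ for Hilbert modular varieties \cite{AG,diamond} and for unitary and symplectic Shimura varieties \cite{dSG,EFGMM,EM}. These all come from the open stratum of the Ekedahl--Oort (EO) stratification.

In \cite{laporta}, La Porta showed that the smaller strata carry operators of their own, with new weight shifts. He works with unitary Shimura varieties of signature $(n-1,1)$ at a split prime, and his operators act on the graded pieces of a filtration of the automorphic bundles. He proposes to extend the construction to other Shimura varieties, with the study of theta cycles as a motivation.

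In \cite{ortiz1,ortiz2}, Ortiz attaches an operator to each positive root on the flag space of any Shimura variety of Hodge type, starting again from the open stratum. He computes $p$-th powers and restrictions to the strata of codimension one, and describes the latter as a first step towards a theory on EO strata.

Here we develop that theory on every stratum, and we ask when the passage to graded sheaves can be avoided. The use of graded sheaves on lower strata is La Porta's idea. From Ortiz we take the idea that theta operators are root vectors acting through the Gauss--Manin connection. For the open flag stratum, Theorem \ref{thmflag} and Propositions \ref{proppower} and \ref{propbol} are essentially his. The flag strata and their Hasse invariants come from \cite{EvdG,boxer,GK}.

\subsection{Notations and conventions}\label{notation}
Let $p$ be an odd prime and $\F=\ol{\F}_p$. Fix a Shimura datum $(\mathbf G,\mathbf X)$ of Hodge type and a neat level $K=K_pK^p$ with $K_p$ hyperspecial. We write $S$ for the geometric special fibre of the integral model of \cite{kisin}. Let $G$ be the geometric special fibre of the reductive model of $\mathbf G$, with Frobenius $\varphi\colon G\to G$. Gothic letters denote Lie algebras.

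Fix a Borel subgroup $B=TU$, with $B$ and $T$ defined over $\F_p$. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, the roots of $B$ and the simple roots. Let $W$ be the Weyl group, with representatives $\dot w$. The stabiliser of the Hodge filtration is a parabolic $P=LU_P\supset B$, of type $I\subset\Delta$. Roots of $L$ are called \emph{compact}. Each irreducible component of $\Phi$ is of classical type. It contains at most one non-compact simple root, and this occurs with coefficient at most $1$ in every positive root.

Let $P^-=LU_P^-$ be the opposite parabolic, and put $Q=\varphi(P^-)$ and $U_Q=\varphi(U_P^-)$. Define $z\in W$ by $zBz^{-1}=\varphi(B\cap L)U_Q$, and the automorphism $\sigma$ of $X^*(T)$ by $(\sigma\chi)\circ\varphi=p\chi$. For $w\in W$ we set
\begin{gather*}
\sigma_w=wz^{-1}\sigma,\qquad h_w(\chi)=p\,\sigma_w^{-1}\chi-\chi,\\
N(w)=\{\gamma\in\Phi^+\mid w^{-1}\gamma<0\},\qquad \partial(w)=\{\beta\in N(w)\mid \ell(s_\beta w)=\ell(w)-1\}.
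\end{gather*}
The EO strata $S_w$ are indexed by the set ${}^IW$ of those $w$ for which $N(w)$ contains no compact root, and $\dim S_w=\ell(w)$.

We fix root vectors $X_\beta$ from a Chevalley system, with root homomorphisms $u_\beta$ and $H_\beta=[X_\beta,X_{-\beta}]$. For distinct positive roots $\beta,\gamma$ we have
\begin{equation}\label{strings}
\Ad(u_\beta(a))X_{-\gamma}=\sum_{i\ge0,\ i\beta-\gamma\in\Phi}c_ia^iX_{i\beta-\gamma},\qquad
\Ad(u_\beta(a))X_{-\beta}=X_{-\beta}+aH_\beta-a^2X_\beta .
\end{equation}
Here $i$ runs over an interval in $[0,2]$, $c_0=1$ and $c_i\in\{\pm1,\pm2\}$, so $c_i\neq0$ in $\F$. The letter $c$ denotes a non-zero constant, which may change from line to line.

\subsection{The elliptic case}
A modular form is a function $f$ of a frame $(x_1,x_2)$ of $H^1_{\mathrm{dR}}$ with $x_1$ in the Hodge line. It is homogeneous in $x_1$ and independent of $x_2$. By the Kodaira--Spencer isomorphism, there is a unique vector field $\xi$ on the space of frames with $\nabla_\xi x_1=x_2$ and $\nabla_\xi x_2=0$. The function $\xi f$ does depend on $x_2$. Over the ordinary locus one removes this dependence by taking $x_2$ in the conjugate line. The result $\vartheta f$ has at most simple poles at the supersingular points, and $\theta f$ is its product with the Hasse invariant.

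We do the same on each stratum: we differentiate along a root vector, at frames adapted both to the Hodge flag and to the conjugate flag. On a small stratum, such frames are only determined up to a group with a large unipotent part. This limits the roots and the sheaves that can be used.

\subsection{The Siegel threefold}
We ignore twists by the similitude character in this example. The closure of the stratum of $p$-rank one is dominated by the surface $\ol Z$ classifying lines $\ul\omega_0\subset\ul\omega$ killed by Verschiebung. On $\ol Z$ we obtain an operator
\[
\mc V\longrightarrow\mc V\otimes(\ul\omega/\ul\omega_0)^{p+1}
\]
for every automorphic bundle $\mc V$. Its iterates on line bundles follow the same cycles as on a modular curve. On the stratum of dimension one we obtain an operator on graded sheaves, and its $p$-th power is zero.

\subsection{Main results}
The objects in the following statements are defined in Sections \ref{secshim} and \ref{secEO}. The flag space $Y\to S$ carries line bundles $\mc L(\lambda)$, $\lambda\in X^*(T)$, and strata $Y_w$, $w\in W$. The closure $\ol Y_w$ is normal, with boundary divisors $\ol Y_{s_\beta w}$, $\beta\in\partial(w)$. For each $\chi\in X^*(T)$ there is a Hasse invariant $A_\chi$. It trivialises $\mc L(h_w(\chi))$ on $Y_w$ and has order $\pair\chi\beta$ along $\ol Y_{s_\beta w}$.

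We call $\gamma\in N(w)$ \emph{$w$-admissible} if, whenever $\gamma$ is a sum of two positive roots, both lie in $N(w)$. The simple roots in $N(w)$ are admissible, so every $w\ne1$ has an admissible root. For positive roots $\beta,\gamma$, put
\[
q(\gamma,\beta)=\max\{i\ge0\mid\gamma-i\beta\in\Phi^+\cup\{0\}\}\in\{0,1,2\}.
\]

\begin{theorem}\label{thmflag}
Let $w\in W$ and let $\gamma$ be $w$-admissible. On $Y_w$ there is a derivation
\[
\vartheta_{w,\gamma}\colon\mc L(\lambda)\longrightarrow\mc L(\lambda+\gamma),\qquad\lambda\in X^*(T),
\]
with nowhere vanishing symbol and with the following properties.
\begin{enumerate}
\item It is Hecke-equivariant and kills every $A_\chi$.
\item Let $\beta\in\partial(w)$ and let $D$ be a component of $\ol Y_{s_\beta w}$. The pole of $\vartheta_{w,\gamma}$ along $D$ has order exactly $q=q(\gamma,\beta)$. Hence $A_\chi\vartheta_{w,\gamma}$ extends to $\ol Y_w$ in all weights if and only if $\pair\chi\beta\ge q(\gamma,\beta)$ for all $\beta\in\partial(w)$.
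\item Let $f$ be a section of $\mc L(\lambda)$ regular at the generic point of $D$. If $\beta=\gamma$, then $\ord_D(\vartheta_{w,\gamma}f)>-q$ if and only if $f|_D=0$ or $p\mid\pair\lambda\gamma$. If $\beta\ne\gamma$, then $\gamma-q\beta$ is $s_\beta w$-admissible, and $\ord_D(\vartheta_{w,\gamma}f)>-q$ if and only if $\vartheta_{s_\beta w,\gamma-q\beta}(f|_D)=0$.
\end{enumerate}
\end{theorem}

Now let $w\in{}^IW$. Then $Y_w$ is a finite \'etale cover of $S_w$. The canonical filtration on $S_w$ is a reduction of structure group to a parabolic $P_w\subset P$, with Levi subgroup $L_w$. It extends to a normal variety $\ol Z_w$, proper over $\ol S_w$ and isomorphic to it over $S_w$. A representation $V$ of $P_w$ gives a vector bundle $\mc V$ on $\ol Z_w$. The graded sheaves of automorphic bundles come from representations of $L_w$. We write $\mc V(\lambda)$ for the bundles attached to the dual Weyl modules of $L_w$. Each simple root $\alpha\in N(w)$ gives a boundary divisor $D_\alpha\subset\ol Z_w$.

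\begin{theorem}\label{thmEO}
Let $w\in{}^IW$ and let $\alpha\in N(w)$ be simple. Let $\chi$ be a character of $L_w$ with $\pair\chi\beta\geq0$ for all $\beta\in N(w)$, the inequality being strict when $\beta$ lies in the same irreducible component as $\alpha$. Put $\nu=\alpha+h_w(\chi)$. For every representation $V\neq0$ of $L_w$ there is a first order differential operator on $\ol Z_w$
\[
\Theta\colon\mc V\longrightarrow\mc V\otimes\mc V(\nu),
\]
whose symbol is non-zero on every component. It is natural in $V$ and obeys the Leibniz rule. Followed by multiplication, it gives $\theta\colon\mc V(\lambda)\to\mc V(\lambda+\nu)$. Moreover:
\begin{enumerate}
\item $\Theta$ commutes with multiplication by $A_\psi$, for every character $\psi$ of $L_w$.
\item $\Theta$ is Hecke-equivariant.
\item For a local section $f$ of $\mc V(\lambda)$, $\theta f$ is divisible by $A_\chi$ if and only if $f$ vanishes on $D_\alpha$ or $p\mid\pair\lambda\alpha$.
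\end{enumerate}
\end{theorem}

Such an $\alpha$ exists whenever $\dim S_w>0$. For $\chi$ one can take any character that is positive on $\alpha^\vee$ and orthogonal to the other simple coroots. Pushing forward gives operators on $\ol S_w$.

\begin{theorem}\label{thmcycles}
Let $w\in{}^IW$, let $\alpha\in N(w)$ be simple and write $\vartheta=\vartheta_{w,\alpha}$.
\begin{enumerate}
\item If $\sigma_w^m\alpha<0$ for some $m\geq1$, then $\vartheta^{p^m}=0$. Otherwise $\vartheta^{p^d}=cA_\psi\vartheta$ for some $\psi$, where $d\ge1$ is least with $\sigma_w^d\alpha=\alpha$. If the component of $\Phi$ containing $\alpha$ is $\sigma$-stable, then either $\vartheta^p=0$ or $\sigma_w\alpha=\alpha$.
\item Suppose $\sigma_w\alpha=\alpha$. Let $D$ be a component of $\ol Y_{s_\alpha w}$, and work on the component of $\ol Y_w$ containing it. For a non-zero rational section $f$ of $\mc L(\lambda)$, put
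\[
\fil(f)=\pair\lambda\alpha-(p-1)\ord_Df.
\]
If $\vartheta f\ne0$, the sequence $(\fil(\vartheta^jf))_{j\ge1}$ repeats every $p-1$ terms. Up to cyclic order, these terms are either
\[
k,\ k+(p+1),\ \dots,\ k+(p-2)(p+1)
\]
with $k\equiv2\pmod p$, or
\[
k,\ k+(p+1),\ \dots,\ k+(p-k_0)(p+1),\quad k',\ k'+(p+1),\ \dots,\ k'+(k_0-3)(p+1)
\]
with $3\le k_0\le p$, $k\equiv k_0\pmod p$ and $k'=k+p+3-2k_0$.
\item If $\vartheta$ is not nilpotent, then $\Theta$ is defined on $\ol Z_w$ for every representation of $L$, with the same weight shift $\nu$. It is Hecke-equivariant, preserves the canonical filtration and induces the operator of Theorem \ref{thmEO} on the graded sheaves.
\end{enumerate}
\end{theorem}

For Siegel varieties, points 2 and 3 apply exactly to the strata of positive $p$-rank, and $\vartheta^p=0$ on the others (Example \ref{exsiegel}). On the open stratum of a unitary Shimura variety at an inert prime, an ungraded operator, with theta cycles in signature $(n,1)$, is found in \cite{dSG}.

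One would like point 3 to hold on every stratum. This fails already in La Porta's setting, where our construction gives back his operators $\theta_r$, $1\le r\le n-1$.

\begin{theorem}\label{thmnolift}
Consider a unitary Shimura variety of signature $(n-1,1)$ at a split prime, as in \cite{laporta}, and let $2\le r\le n-1$. Then $\theta_r^p=0$. If $k_1>k_{n-1}\ge0$, then neither $\theta_r$ nor $\Theta$ is the associated graded of a Hecke-equivariant filtered differential operator on $\ul\omega^{\ul k,m}$. This holds for operators of any order, even on the open stratum.
\end{theorem}

For $r=1$, and in scalar weight, the filtration is trivial, so this settles the question for these varieties. We do not prove that every nilpotent operator of Theorem \ref{thmcycles} fails to lift, and we do not determine the shape of the cycles when $d>1$.

\section{Shimura varieties of Hodge type}\label{secshim}

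\subsection{The de Rham torsors}\label{facts}
A symplectic embedding gives an abelian scheme $\mc A\to S$. Its de Rham cohomology $\mc H=H^1_{\mathrm{dR}}(\mc A/S)$ has a Hodge filtration $\ul\omega$ and a conjugate filtration $\im F=\ker\Ver$. The group $G$ is the stabiliser of a family of tensors on a faithful representation $\Lambda$ defined over $\F_p$, and these tensors have de Rham realisations. A \emph{frame} is an isomorphism $\Lambda\otimes\mc O\to\mc H$ matching the tensors. We use three known facts.
\begin{enumerate}
\item[(a)] The frames form a right $G$-torsor. Those adapted to the Hodge filtration form a $P$-torsor $\mc P$, and those adapted to the conjugate filtration form a $Q$-torsor $\mc Q$. The isomorphisms $F\colon(\mc H/\ul\omega)^{(p)}\to\im F$ and $\Ver^{-1}\colon\ul\omega^{(p)}\to\mc H/\im F$ respect the tensors. Applying them to the Frobenius twist of a graded frame defines an $S$-morphism
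\[
\phi\colon\mc P/U_P\longrightarrow\mc Q/U_Q,\qquad\phi(xl)=\phi(x)\varphi(l)\quad(l\in L).
\]
This is the $G$-zip of \cite{zhang}. The EO strata are the loci where its isomorphism class is constant.
\item[(b)] The tensors are horizontal for the Gauss--Manin connection $\nabla$, and the Kodaira--Spencer map $T_S\to\mc P\times^P\mf g/\mf p$ is an isomorphism \cite[1.5, 2.3]{kisin}.
\item[(c)] Every EO stratum is non-empty \cite{nie,KMS}.
\end{enumerate}

\subsection{The automorphic sheaves}
The flag space is $Y=\mc P/B$. A representation $V$ of $B$ gives a vector bundle $\mc V$ on $Y$. Its sections are the functions $f\colon\mc P\to V$ with $f(xb)=b^{-1}f(x)$. For a character $\lambda$ we get $\mc L(\lambda)$. The same recipe applies to any parabolic between $B$ and $P$, and representations of $L$ give the automorphic bundles on $S$.

\subsection{Hecke operators}\label{hecke}
The group $\mathbf G(\mathbb A^{p,\infty})$ acts on the tower of the $S$, as $K^p$ varies, through prime-to-$p$ quasi-isogenies that respect the tensors. It therefore acts on $\mc P$ and $\mc Q$, preserving $\phi$ and $\nabla$. A family of maps of sheaves on the tower is \emph{Hecke-equivariant} if it is compatible with this action and with the transition maps. Such a family commutes with the prime-to-$p$ Hecke operators on cohomology.

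\section{The Gauss--Manin connection}

\subsection{Vector fields on the space of frames}
Let $x$ be the tautological frame over $\mc P$ and write $\nabla x=x\varpi$. By (b), $\varpi$ is a $1$-form with values in $\mf g$. It identifies the vertical tangent bundle with $\mf p$ and induces the Kodaira--Spencer map on the quotient. So $\varpi\colon T_{\mc P}\to\mf g\otimes\mc O_{\mc P}$ is an isomorphism. For $X\in\mf g$, or for a function $X$ with values in $\mf g$, let $\xi_X$ be the vector field with $\varpi(\xi_X)=X$. If $f$ is a section of $\mc V$, then for $X\in\mf g$ and $b\in B$
\begin{equation}\label{equiv}
(\xi_Xf)(xb)=b^{-1}(\xi_{\Ad(b)X}f)(x),\qquad\text{and}\qquad\xi_Xf=-Xf\ \text{ if }X\in\mf b.
\end{equation}

\subsection{The position of the conjugate flag}
Locally on $\mc P$, lift $\phi(x)$ to a frame $y=xg\in\mc Q$. The element $g\in G$ is well defined modulo $U_Q\subset zUz^{-1}$. We thus obtain a morphism
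\[
\kappa\colon\mc P\longrightarrow G/U,\qquad\kappa(x)=g\dot zU.
\]
Replacing $x$ by $xa$, for $a\in P$ with image $\bar a\in L$, replaces $g$ by $a^{-1}g\varphi(\bar a)$. In particular
\begin{equation}\label{kappaequiv}
\kappa(xb)=b^{-1}\kappa(x)\,\dot z^{-1}\varphi(t)\dot z\qquad(t\in T,\ b\in tU).
\end{equation}

\begin{lemma}\label{lemkappa}
Let $X\in\mf g$, with component $X_-\in\mf u_P^-$ in $\mf g=\mf p\oplus\mf u_P^-$.
\begin{enumerate}
\item We have $d\kappa(\xi_X)=-X\cdot\kappa$, for the left action on $G/U$. The map $\kappa$ is smooth and surjective.
\item We have $\varpi(\xi_X^p)=X^{[p]}\pm\Ad(g)\varphi(X_-)$, with a universal sign. Here $\varphi$ denotes the $p$-linear map given by the $\F_p$-structure of $\mf g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $F$ and $\Ver$ are horizontal for the canonical connection on a Frobenius twist, and the twist of a frame is constant for that connection. Hence the graded frame of $y$ is horizontal, that is, $\nabla y=y\eta$ with $\eta$ valued in $\mf u_Q$. Since $\eta=g^{-1}\varpi g+g^{-1}dg$, we get $dg\equiv-\varpi g$ modulo $g\mf u_Q$. This is the formula in point 1. Smoothness follows because $\mf g$ spans every tangent space of $G/U$. The isomorphism classes of $G$-zips are the orbits of $P$ on $G/U_Q$ for the action $g\mapsto a^{-1}g\varphi(\bar a)$, so surjectivity follows from (c).

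Katz's theorem \cite[Thm.~3.2]{katzdiff} describes the $p$-curvature $\nabla_\xi^p-\nabla_{\xi^p}$ of $\mc H$. Up to sign, it is the Frobenius twist of the Kodaira--Spencer map $\ul\omega\to\mc H/\ul\omega$ in the direction $\xi$, transported by the isomorphisms in (a) to a map $\mc H/\im F\to\im F$. For $\xi=\xi_X$, its matrix in the frame $y$ is therefore $\pm\varphi(X_-)$. Its matrix in the frame $x$ is $X^p-\varpi(\xi_X^p)$. This gives point 2.
\end{proof}

\section{Ekedahl--Oort stratification}\label{secEO}

\subsection{Flag strata}
For $w\in W$ let $C_w=UT\dot wU/U$, and put $\mc P_w=\kappa^{-1}(C_w)$ and $Y_w=\mc P_w/B$. These are the flag strata of \cite{GK}. By Lemma \ref{lemkappa}, $Y_w$ is non-empty and smooth of dimension $\ell(w)$, and $\ol{\mc P}_w=\kappa^{-1}(\ol C_w)$. Schubert varieties are normal \cite[Thm.~3.2.2]{BK}, so $\ol Y_w$ is normal. Its boundary is the union of the divisors $\ol Y_{s_\beta w}$, $\beta\in\partial(w)$.

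For $x\in\mc P_w$ we write
\begin{equation}\label{bruhat}
\kappa(x)=u\tau\dot wU,\qquad u\in U,\ \tau\in T.
\end{equation}
The element $\tau$ is unique. The element $u$ can be chosen to depend algebraically on $x$, and is unique up to right multiplication by $U_w=U\cap wUw^{-1}$. The roots of $U_w$ are $\Phi^+\setminus N(w)$. Let $\mc R_w\subset\mc P_w$ be the locus where one can take $u=1$. These are the frames adapted to both flags. Since $\mc R_wU=\mc P_w$, a section of $\mc V$ on $Y_w$ is determined by its restriction to $\mc R_w$.

\begin{lemma}\label{lemchart}
Let $\beta\in\partial(w)$ and $v=s_\beta w$, and let $U^-$ be opposite to $U$. The map
\[
(U\cap vU^-v^{-1})\times\mathbb A^1\times T\longrightarrow G/U,\qquad(u,s,t)\longmapsto u\,u_{-\beta}(s)\,t\dot vU
\]
is an open immersion into $\ol C_w$, and identifies $\{s=0\}$ with $C_v$. For $s\ne0$ the image of $(u,s,t)$ is
\[
u\,u_\beta(1/s)\,\tau\dot wU,\qquad\tau=\beta^\vee(s)^{-1}s_\beta(t)\,t_0,
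\]
with $t_0\in T$ constant.
\end{lemma}
\begin{proof}
We have $v^{-1}\beta>0$. So $u_{-\beta}$ is a root subgroup of $vU^-v^{-1}$ not contained in $U$, and the map is an immersion into the translate by $\dot v$ of the big cell. In $\mathrm{SL}_2$ one has
\[
u_{-\beta}(s)=u_\beta(1/s)\,\beta^\vee(s)^{-1}n_\beta\,u_\beta(1/s),
\]
with $n_\beta$ a fixed representative of $s_\beta$. The last factor fixes $t\dot vU$, which gives the formula. So the image lies in the irreducible variety $\ol C_w$. It has the same dimension, hence it is open.
\end{proof}

We regard $u$ and $s$ as functions on the preimage of this chart in $\ol{\mc P}_w$. Since $\kappa$ is smooth, $s$ is a uniformiser along every component of $\mc P_v$.

\subsection{Hasse invariants}
With $\tau$ as in \eqref{bruhat}, set $A_\chi(x)=\chi(\tau)^{-1}$. By \eqref{kappaequiv}, this is a nowhere vanishing section of $\mc L(h_w(\chi))$ on $Y_w$. By Lemma \ref{lemchart}, it has order $\pair\chi\beta$ along each component of $\ol Y_{s_\beta w}$. These are the Hasse invariants of \cite{GK}.

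\subsection{The canonical filtration}\label{canonical}
Let $w\in{}^IW$. Let $J$ be the largest subset of $I$ with $\sigma_w(J)=J$, and let $P_w\supset L_w$ be the standard parabolic and Levi subgroups of type $J$. Put $\tilde w=w_Jw$, where $w_J$ is the longest element of $W_J$.

The set $w^{-1}J=z^{-1}\sigma J$ consists of simple roots. Let $P'$ be the standard parabolic of that type. The group $W_J$ preserves the signs of $\gamma$ and of $w^{-1}\gamma$ for $\gamma\notin\Phi_J$. So it preserves $N(w)$, and
\begin{equation}\label{Ntilde}
N(\tilde w)=\Phi_J^+\sqcup N(w).
\end{equation}
The double coset $P_w\dot wP'$ is the union of the Bruhat cells indexed by $W_Jw$, and its closure is $\ol{B\tilde wB}$. For $a\in P_w$ we have $\dot z^{-1}\varphi(\bar a)\dot z\in P'$, so $\ol{\mc P}_{\tilde w}$ is $P_w$-stable. We set $\ol Z_w=\ol{\mc P}_{\tilde w}/P_w$, so that
\[
\rho\colon\ol Y_{\tilde w}\longrightarrow\ol Z_w
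\]
is a $P_w/B$-bundle. Koskivirta proves that $Y_w\to S_w$ is finite \'etale, and that $\ol Z_w$ maps properly onto $\ol S_w$, by an isomorphism over $S_w$ \cite[Prop.~2.2.1, Thm.~1]{kos}.

We put $\mc V(\lambda)=\rho_*\mc L(\lambda)$. This is the bundle attached to $V(\lambda)=\mathrm{ind}_B^{P_w}\lambda$, which is non-zero when $\pair\lambda\delta\le0$ for all $\delta\in J$. If $\chi$ is a character of $L_w$, so is $h_{\tilde w}(\chi)=h_w(\chi)$. Hence the Hasse invariant $A_\chi$ of $Y_{\tilde w}$ descends to a rational section of a line bundle on $\ol Z_w$.

Let $\alpha\in N(w)$ be simple. Then $\ol{Bs_\alpha\tilde wB}$ is a component of the boundary of $P_w\dot wP'$, so it is stable under the connected group $P_w\times P'$. Therefore $\ol Y_{s_\alpha\tilde w}=\rho^{-1}(D_\alpha)$ for a reduced divisor $D_\alpha\subset\ol Z_w$.

Finally, a cocharacter defining $P_w$ filters each representation $V$ of $L$, with $\gr V=V|_{L_w}$. This gives the \emph{canonical filtration} of $\mc V$ on $\ol Z_w$. Taking the first non-zero graded term shows that every Hecke eigensystem in $H^0(\ol S_w,\mc V)$ occurs in $H^0(\ol Z_w,\gr\mc V)$.

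\section{Generalised theta operators}

\subsection{The construction}
Fix $w\in W$ and $\gamma\in N(w)$. For a representation $V$ of $B$, let $\mf n_V\subset\mf u$ be the annihilator of $V$ in $\mf u$. It is stable under $B$. We call $V$ \emph{$(w,\gamma)$-adapted} if $U_w$ fixes the class of $X_{-\gamma}$ in $\mf g/\mf n_V$. It is enough to check this on root subgroups.

\begin{lemma}\label{lemadm}
The group $U_w$ fixes $X_{-\gamma}$ modulo $\mf u$ if and only if $\gamma$ is $w$-admissible. In that case all characters are adapted.
\end{lemma}
\begin{proof}
Let $\delta\in\Phi^+\setminus N(w)$. By \eqref{strings}, $u_\delta$ fixes $X_{-\gamma}$ modulo $\mf u$ if and only if no $\gamma-i\delta$ with $i\ge1$ is a positive root. This happens if and only if $\gamma-\delta\notin\Phi^+$.
\end{proof}

Let $V$ be adapted and let $f$ be a local section of $\mc V$ on $Y_w$. With $u$ as in \eqref{bruhat}, we define
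\begin{equation}\label{deftheta}
(\vartheta_{w,\gamma}f)(x)=(\xi_{\Ad(u)X_{-\gamma}}f)(x).
\end{equation}

\begin{proposition}\label{propconstr}
Formula \eqref{deftheta} defines a Hecke-equivariant first order operator $\mc V\to\mc V\otimes\mc L(\gamma)$ on $Y_w$, with nowhere vanishing symbol. It is natural in $V$, obeys the Leibniz rule and kills every $A_\chi$. On $\mc R_w$ it is given by the vector field $\xi_{X_{-\gamma}}$, which is tangent to $\mc R_w$.
\end{proposition}
\begin{proof}
Since $\gamma\in N(w)$, we have $X_{-\gamma}\in\Ad(\dot w)\mf u$. So $\Ad(u)X_{-\gamma}$ lies in the Lie algebra of the stabiliser of $\kappa(x)$. By Lemma \ref{lemkappa}, the vector in \eqref{deftheta} is tangent to the fibre of $\kappa$. Hence the formula makes sense for $f$ defined only on $\mc P_w$, it kills the $A_\chi$, and the last assertion holds.

Another choice of $u$ changes $\Ad(u)X_{-\gamma}$ by an element of $\mf n_V$, which has no effect by \eqref{equiv}. For $b\in tU$, \eqref{kappaequiv} allows us to take $b^{-1}ut$ as the element attached to $xb$. Then \eqref{equiv} gives
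\[
(\vartheta_{w,\gamma}f)(xb)=b^{-1}(\xi_{\Ad(ut)X_{-\gamma}}f)(x)=\gamma(t)^{-1}b^{-1}(\vartheta_{w,\gamma}f)(x).
\]
So $\vartheta_{w,\gamma}f$ is a section of $\mc V\otimes\mc L(\gamma)$. The symbol does not vanish because $X_{-\gamma}\notin\mf b$. Naturality and the Leibniz rule are clear. Hecke-equivariance holds because the Hecke action preserves $\varpi$ and $\kappa$.
\end{proof}

\subsection{Poles along the boundary}
Let $\beta\in\partial(w)$ and $v=s_\beta w$. In the chart of Lemma \ref{lemchart}, formula \eqref{deftheta} reads
\begin{equation}\label{inchart}
\vartheta_{w,\gamma}f=\xi_{\Ad(u)X(s)}f,\qquad X(s)=\Ad(u_\beta(1/s))X_{-\gamma}.
\end{equation}
To use it, extend $f$ locally from $\ol Y_w$ to $Y$ and expand $X(s)$ by \eqref{strings}. Each $\xi_Xf$, for $X\in\mf g$, is then regular, and the terms lying in $\mf n_V$ can be dropped.

\begin{proof}[Proof of Theorem \ref{thmflag}]
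Existence and point 1 follow from Lemma \ref{lemadm} and Proposition \ref{propconstr}. Let $f$ be a section of $\mc L(\lambda)$.

Suppose first that $\beta=\gamma$, so $q=1$. Put $\xi=\xi_{\Ad(u)X_{-\gamma}}$. By Lemma \ref{lemkappa}, this is a regular vector field on the chart which lifts $-\partial/\partial s$. By \eqref{strings} and \eqref{equiv},
\begin{equation}\label{residue}
\vartheta_{w,\gamma}f=\xi f-\pair\lambda\gamma s^{-1}f,\qquad\xi s=-1.
\end{equation}
Hence, for any rational section $f$ of finite order $m$ along $D$,
\begin{equation}\label{order}
\ord_D(\vartheta_{w,\gamma}f)\ge m-1,\quad\text{with equality if and only if }p\nmid m+\pair\lambda\gamma.
\end{equation}
This proves point 3 in this case. Taking $m=0$ and $\lambda=\gamma$ shows that the pole occurs.

Suppose now that $\beta\ne\gamma$, and put $\gamma'=\gamma-q\beta$. Let $X'(s)$ be the sum of the terms of $s^qX(s)$ that do not lie in $\mf u$. It is a polynomial in $s$, and $X'(0)=cX_{-\gamma'}$. So
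\begin{equation}\label{leading}
(s^q\vartheta_{w,\gamma}f)|_{s=0}=c\,\xi_{\Ad(u)X_{-\gamma'}}f .
\end{equation}
We claim that $\gamma'$ is $v$-admissible.

For $s\ne0$, the element $\Ad(u)X(s)$ acts by zero at the point $(u,s,t)$, and $\mf u$ acts by vectors tangent to $\ol C_w$. So the vector field given by $\Ad(u)X'(s)$ is tangent to $\ol C_w$ for $s\neq0$, hence also for $s=0$. By Lemma \ref{lemchart}, the tangent space at $\dot vU$ is the image of $\mf b+\F X_{-\beta}$. Therefore
\[
X_{-\gamma'}\in\mf b+\F X_{-\beta}+\Ad(\dot v)\mf u.
\]
We have $\gamma'\ne\beta$, since $\gamma$ is not a multiple of $\beta$. It follows that $\gamma'\in N(v)$.

Next, the map $e\colon C_w\to\mf g/\mf u$ sending $u\tau\dot wU$ to $\Ad(u)X_{-\gamma}$ is well defined and $U$-equivariant, by Lemma \ref{lemadm}. The function $s^qe$ is regular on the chart, with value $cX_{-\gamma'}$ at $\dot vU$. The group $U_v$ fixes this point. Being unipotent, it acts trivially on the conormal line of $C_v$ there, which is spanned by $s$. So it fixes $X_{-\gamma'}$ modulo $\mf u$, and the claim follows from Lemma \ref{lemadm}.

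The right side of \eqref{leading} is thus $c\,\vartheta_{v,\gamma'}(f|_D)$. This proves point 3. The symbol of $\vartheta_{v,\gamma'}$ is non-zero, so the pole has order exactly $q$. The last assertion of point 2 follows because $\ol Y_w$ is normal.
\end{proof}

If $\alpha$ is simple, then $q(\alpha,\beta)=0$ for $\beta\ne\alpha$. So $\vartheta_{w,\alpha}$ has a pole only along $\ol Y_{s_\alpha w}$. Suitable powers have no pole at all, by the computation behind Bol's identity.

\begin{proposition}\label{propbol}
Let $\alpha\in N(w)$ be simple and let $j\geq1$ satisfy $j+\pair\lambda\alpha\equiv1\pmod p$. Then $\vartheta_{w,\alpha}^j\colon\mc L(\lambda)\to\mc L(\lambda+j\alpha)$ extends to $\ol Y_w$, with no Hasse factor.
\end{proposition}
\begin{proof}
Put $k=\pair\lambda\alpha$. Each application of $\vartheta_{w,\alpha}$ raises this pairing by $2$. From \eqref{residue}, induction on $j$ gives
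\[
\vartheta_{w,\alpha}^jf=\sum_{i=0}^j\binom ji(k+j-1)(k+j-2)\cdots(k+j-i)\,(-s)^{-i}\,\xi^{j-i}f.
\]
Under the hypothesis, only the term $i=0$ survives.
\end{proof}

\subsection{Powers and theta cycles}

\begin{proposition}\label{proppower}
Let $w\in W$, let $\alpha\in N(w)$ be simple and non-compact, and put $\alpha'=\sigma_w\alpha$.
\begin{enumerate}
\item We have $-\alpha'\in w\Phi^+$, and $\delta-\alpha'\notin\Phi\cup\{0\}$ for all $\delta\in w\Phi^+$.
\item On $\mc R_w$ we have $\xi_{X_{-\alpha}}^p=cA_{\alpha'}\,\xi_{X_{-\alpha'}}$.
\item If $\alpha'<0$, then $\vartheta_{w,\alpha}^p=0$ on line bundles. If $\alpha'>0$, then $\alpha'$ is $w$-admissible and $\vartheta_{w,\alpha}^p=cA_{\alpha'}\vartheta_{w,\alpha'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Psi$ be the set of compact positive roots and non-compact negative roots. By definition of $z$, we have $w\Phi^+=\sigma_w\Psi$. Clearly $-\alpha\in\Psi$. For $\delta\in\Psi$, the element $\delta-\alpha$ is neither a root nor zero. Indeed, if $\delta$ is compact this holds because $\alpha$ is simple, and otherwise it follows from the bound on coefficients in \S\ref{notation}. This proves point 1.

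It follows that $zUz^{-1}$, whose roots are $\sigma\Psi$, fixes $\varphi(X_{-\alpha})$. On $\mc R_w$ we have $g\in\tau\dot w\dot z^{-1}(zUz^{-1})$. Hence
\[
\Ad(g)\varphi(X_{-\alpha})=c\,\alpha'(\tau)^{-1}X_{-\alpha'}.
\]
Since $X_{-\alpha}^{[p]}=0$, point 2 follows from Lemma \ref{lemkappa}.

If $\alpha'<0$, then $\xi_{X_{-\alpha'}}$ kills the sections of line bundles, by \eqref{equiv}. If $\alpha'>0$, point 1 shows that $\alpha'\in N(w)$ and that it is admissible, because $\Phi^+\setminus N(w)\subset w\Phi^+$. Point 3 now follows from Proposition \ref{propconstr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcycles}, points 1 and 2]
Let $w\in{}^IW$. A positive root that is not simple is a sum of two positive roots, one of which is compact. So the $w$-admissible roots are the simple roots in $N(w)$, and they are non-compact. We may therefore iterate Proposition \ref{proppower}. The operators kill the Hasse invariants, so, as long as $\sigma_w\alpha,\dots,\sigma_w^m\alpha$ are positive,
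\[
\vartheta^{p^m}=cA_\psi\,\vartheta_{w,\sigma_w^m\alpha},\qquad\psi=\sum_{i=1}^mp^{m-i}\sigma_w^i\alpha.
\]
At the first negative root we get zero instead. Since $\sigma_w$ has finite order, this gives the two alternatives. If the component of $\alpha$ is $\sigma$-stable and $\sigma_w\alpha>0$, then $\sigma_w\alpha$ is a non-compact simple root in that component, so it equals $\alpha$.

For point 2, we have $\vartheta^p=cA_\alpha\vartheta$. Since $\sigma_w\alpha=\alpha$, we have $\pair{h_w(\chi)}\alpha=(p-1)\pair\chi\alpha$, so $\fil(A_\chi)=0$. Hence the $\vartheta^jf$ are non-zero, and $k_j=\fil(\vartheta^jf)$ satisfies $k_{j+p-1}=k_j$ for $j\ge1$. By \eqref{order},
\[
k_{j+1}=k_j+p+1-b(p-1),
\]
where $b=0$ if $p\nmid k_j$ and $b\ge1$ if $p\mid k_j$. Call the second case a drop.

The rest is the count of Tate and Jochnowitz. By periodicity, a period contains $m\geq1$ drops. Index them cyclically. Let $l_i$ be the term after the $(i-1)$-th drop, let $n_i$ be the number of steps from $l_i$ to $l_{i+1}$, and let $b_i$ be the value of $b$ at the $i$-th drop. Then
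\[
n_i\equiv1-l_i\pmod p,\qquad l_{i+1}=l_i+n_i(p+1)-b_i(p-1).
\]
So $l_{i+1}\equiv1+b_i$, and $b_i+n_{i+1}$ is a positive multiple of $p$. We have $\sum n_i=p-1$, hence $\sum b_i=p+1$ and $\sum(b_i+n_{i+1})=2p$. Thus $m\le2$.

If $m=1$, then $n_1=p-1$ and $l_1\equiv2$. If $m=2$, write $n_1=p+1-k_0$ with $3\le k_0\le p$. Then $l_1\equiv k_0$, $n_2=k_0-2$ and $b_1=p-n_2=n_1+1$. This gives $l_2=l_1+p+3-2k_0$.
\end{proof}

\begin{example}\label{exsiegel}
Let $G=\mathrm{GSp}_{2n}\subset\mathrm{GL}_{2n}$, with diagonal characters $\varepsilon_i$, so that $\alpha=\varepsilon_n-\varepsilon_{n+1}$ and $z$ exchanges $i$ and $n+i$. Let $1\ne w\in{}^IW$. The Dieudonn\'e module of type $w$ has a basis with $Fx_i=0$ and $Fx_{n+i}=\pm x_{w(i)}$ for $1\le i\le n$. The permutation $w^{-1}$ is increasing on each half of $\{1,\dots,2n\}$, so $w(1)$ is $n+1$ or $1$. In the first case the $p$-rank is positive and $\sigma_w\alpha=\alpha$. In the second, $w(i)<n+i$ for all $i\le n$, so the $p$-rank is zero, and $\sigma_w\alpha=\varepsilon_{2n}-\varepsilon_1<0$.
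\end{example}

\subsection{Vector bundles on Ekedahl--Oort strata}
Let $w$, $\alpha$, $\chi$ and $\nu$ be as in Theorem \ref{thmEO}. The next proposition treats graded and ungraded sheaves together.

\begin{proposition}\label{propvector}
Let $V$ be a representation of $P_w$ which is killed by $\mf u_P$, and by $X_{\delta-\alpha}$ for every $\delta\in\Phi^+\setminus N(\tilde w)$ with $\delta-\alpha\in\Phi$. Then $V$ is $(\tilde w,\alpha)$-adapted, and $A_\chi\vartheta_{\tilde w,\alpha}$ extends to $\ol Y_{\tilde w}$. Its pushforward by $\rho$ is an operator $\Theta\colon\mc V\to\mc V\otimes\mc V(\nu)$ on $\ol Z_w$.
\end{proposition}
\begin{proof}
Let $\delta\ne\alpha$ be a positive root with $\delta-\alpha\in\Phi$. Since $\alpha$ is simple, $\delta-\alpha$ is positive. So $\delta$ is non-compact and lies in the component of $\alpha$. If $2\delta-\alpha$ is a root, it is a root of $U_P$. By \eqref{strings} and the hypothesis, $V$ is adapted.

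Now let $\beta\in\partial(\tilde w)$ and use \eqref{inchart}. By \eqref{Ntilde}, $\pair\chi\beta\ge0$. If $\beta$ is compact, or lies in another component than $\alpha$, then $X(s)=X_{-\alpha}$ and there is no pole. Otherwise $\beta\in N(w)$ and $\pair\chi\beta\ge1$. The coefficient of $s^{-2}$ in $X(s)$ lies in $\mf u_P$, also when $\beta=\alpha$. So the pole is at most simple, and $A_\chi$ cancels it. We conclude by normality and the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEO}]
Let $\delta\in\Phi^+\setminus N(\tilde w)$ with $\delta-\alpha\in\Phi$. If $\delta-\alpha$ were in $\Phi_J^+$, then $\delta$ would be a sum of two elements of $N(\tilde w)$, hence an element of it. So $\delta-\alpha$ is a root of the unipotent radical of $P_w$. Thus Proposition \ref{propvector} applies to every representation of $L_w$. Points 1 and 2, and the assertions before them, follow from Proposition \ref{propconstr}.

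By naturality, applied to the evaluation map $V(\lambda)\to\lambda$, the operator $\theta$ is the pushforward of $A_\chi\vartheta_{\tilde w,\alpha}$ acting on $\mc L(\lambda)$. So $\theta f$ is divisible by $A_\chi$ if and only if $\vartheta_{\tilde w,\alpha}f$ has no pole. The only possible pole is along $\ol Y_{s_\alpha\tilde w}=\rho^{-1}(D_\alpha)$. Since $\rho_*\mc L(\lambda)$ commutes with base change, $f$ vanishes there if and only if it vanishes on $D_\alpha$. Point 3 now follows from Theorem \ref{thmflag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcycles}, point 3]
By the proof of point 1, $\alpha$ is the image under $\sigma_w$ of a non-compact simple root in $N(w)$. By Proposition \ref{proppower}, $\delta-\alpha$ is not a root for any $\delta\in w\Phi^+$. This set contains $\Phi^+\setminus N(\tilde w)$. So Proposition \ref{propvector} applies to every representation of $L$ and to its $P_w$-subquotients. The compatibility with the filtration follows from naturality.
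\end{proof}

\section{Unitary Shimura varieties of signature \texorpdfstring{$(n-1,1)$}{(n-1,1)}}

\subsection{La Porta's operators}\label{seclaporta}
Let $E$ be an imaginary quadratic field in which $p=\mf p\bar{\mf p}$ splits. Let $S$ be the geometric special fibre of the moduli space attached to $\mc O_E^n$, $n\geq3$, with the Hermitian form $\mathrm{diag}(1,\dots,1,-1)$. From now on $\mc H$ and $\ul\omega$ denote the $\mf p$-components, of ranks $n$ and $n-1$. For a partition $\ul k=(k_1,\dots,k_{n-1})$ and $m\in\Z$, put $\ul\omega^{\ul k,m}=\mathbb S^{\ul k}(\ul\omega)\otimes(\det\mc H)^m$, where $\mathbb S^{\ul k}$ is the Schur functor.

We recall the following from \cite[\S\S5--6]{laporta}. For $1\le r\le n-1$, let $S_r$ be the EO stratum of dimension $n-r$. It is the locus where $\Ver$ has stable rank $n-r$ on $\mc H$. On $\ol S_r$, the kernel $\ul\omega_0$ of $\Ver^{r-1}$ on $\ul\omega$ is a horizontal subbundle of rank $r-1$. Put $\ul\omega_\mu=\ul\omega/\ul\omega_0$ and $A_r=\det(\Ver|\ul\omega_\mu)$. The Kodaira--Spencer map gives
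\begin{equation}\label{ks}
\Omega^1_{\ol S_r}\cong\ul\omega_\mu\otimes(\mc H/\ul\omega)^\vee.
\end{equation}
The sheaf $\ul\omega^{\ul k,m}$ is filtered by the degree in $\ul\omega_0$, with graded sheaf $\mathbb S^{\ul k}(\ul\omega_0\oplus\ul\omega_\mu)\otimes(\det\mc H)^m$. Over $S_r$ this has a connection, obtained from $\nabla$ and the isomorphism $\ul\omega_\mu\cong\mc H/\ker\Ver^r$. La Porta multiplies it by $A_r$, applies \eqref{ks}, and then multiplies in the ring $\bigoplus_{\ul k}\mathbb S^{\ul k}(\ul\omega_0\oplus\ul\omega_\mu)$. The result is
\[
\theta_r\colon\gr\ul\omega^{\ul k,m}\longrightarrow\gr\ul\omega^{\ul k+\ul\Delta_r,m-1},\qquad\ul\Delta_r=(p+1,p,\dots,p,1,\dots,1),
\]
where $\ul\Delta_r$ has $r-1$ entries equal to $1$.

In our notation $G=\mathrm{GL}_n\times\mathbb G_m$ and $\alpha=\varepsilon_{n-1}-\varepsilon_n$. The stratum $S_r$ is indexed by the permutation $w$ which fixes $i<r$, sends $r$ to $n$ and sends $i>r$ to $i-1$. The case $r=1$ gives $z$. So $\sigma_w$ is the cycle $(1,2,\dots,r-1,n)$, and
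\[
J=\{\varepsilon_i-\varepsilon_{i+1}\mid r\le i\le n-2\},\qquad N(w)=\{\varepsilon_i-\varepsilon_n\mid r\le i\le n-1\}.
\]
For a frame $(x_1,\dots,x_n)\in\mc R_{\tilde w}$, the vectors $x_1,\dots,x_i$ span $\ker\Ver^i$ for $i<r$, and $x_1,\dots,x_{r-1},x_n$ span $\ker\Ver^r$. The kernels with $i<r$ are subbundles on all of $\ol S_r$, so $\ol Z_w=\ol S_r$. Take $\chi=\varepsilon_r+\dots+\varepsilon_{n-1}$. Then $h_w(\chi)=(p-1)\chi$, and reading $\Ver$ in such a frame gives $A_\chi=cA_r$.

The representation $V$ underlying $\gr\ul\omega^{\ul k,m}$ is killed by $\mf u_P$ and by $\mathrm{Hom}(\ul\omega_\mu,\ul\omega_0)$. The roots $\delta-\alpha$ in Proposition \ref{propvector} are the $\varepsilon_i-\varepsilon_{n-1}$ with $i<r$, so that proposition applies to $V$. In a frame in $\mc R_{\tilde w}$, the matrix of La Porta's connection is the block diagonal part of $\varpi$, for blocks of sizes $r-1$, $n-r$, $1$. This vanishes on $\xi_{X_{-\alpha}}$, so his covariant derivative in that direction is $\xi_{X_{-\alpha}}$ itself. Hence, up to a constant, $\theta_r$ is $\Theta$ followed by multiplication.

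\begin{remark}
The divisibility criterion in \cite[Thm.~1.1(3)]{laporta} is stated with the total degree $|\ul a|$ in $\ul\omega_\mu$. On $\mathbb S^{\ul a}(\ul\omega_\mu)$, Theorem \ref{thmEO} gives the first part $a_1$ instead; for $r=1$ this agrees with \cite{ortiz2}. The two coincide when $\ul\omega_\mu$ has rank one, and in general the printed criterion needs this correction. For example, let $f$ be a local generator of $\det\ul\omega_\mu$ and write $A_r=af^{p-1}$. From $\theta_r(A_r)=0$ we get $\theta_r(f)=f^p\,da$, via \eqref{ks}. This is not divisible by $A_r$, even when $p\mid n-r$.
\end{remark}

\subsection{A point with a unipotent symmetry}
Let $2\le r\le n-1$. The obstruction to lifting comes from the stabiliser of one point in the Hecke tower.

\begin{lemma}\label{lempoint}
There are a point $o\in S_r(\F)$ and a prime-to-$p$ self-quasi-isogeny $g$ of $\mc A_o$, preserving the polarisation and the $\mc O_E$-action, with the following property. It acts trivially on $\ul\omega_o$ and on $(\mc H/\ul\omega)_o$, and $g-1$ maps $(\mc H/\ul\omega)_o$ injectively into $\ul\omega_{0,o}$.
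\end{lemma}
\begin{proof}
Write $\mc O_E^n=\Lambda_2\oplus\Lambda_1$, where $\Lambda_1$ is spanned by the last $r$ basis vectors. The self-adjoint $E$-linear endomorphisms of $\Lambda_1\otimes\Q$ form a $\Q$-vector space. Taking the $\mf p$-component identifies its $\Q_p$-points with $\mathrm M_r(\Q_p)$. By weak approximation we can choose such an endomorphism $\pi$ which is close to $\mathrm{diag}(1,\dots,r)$ at infinity, and close at $p$ to the companion matrix of an Eisenstein polynomial. Then $\pi$ preserves $\Lambda_1\otimes\Z_{(p)}$, its characteristic polynomial is Eisenstein, and $E[\pi]$ is a CM field of degree $2r$.

The complex eigenlines of $\pi$ are orthogonal, and exactly one is negative. That line defines a complex point of the moduli space. Its abelian variety is a product $\mc A_2\times\mc A_1$, where $\mc A_2$ is a power of an elliptic curve with CM by $E$, and $\mc A_1$ has CM by $E[\pi]$. So it is defined over a number field and has potentially good reduction. Let $o$ be its reduction, and write $\mc H_o=\mc H_2\oplus\mc H_1$.

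We have $\mc H_2\subset\ul\omega_o$, so $\Ver$ is bijective on $\mc H_2$. The crystalline lattice lifting $\mc H_1$ is free of rank one over the discrete valuation ring $W(\F)[\pi]$. So $\mc H_1\cong\F[\pi]/(\pi^r)$, and the $\pi$-stable hyperplane $\ul\omega_o\cap\mc H_1$ is $\pi\mc H_1$. Since $\Ver$ commutes with $\pi$ and has image $\ul\omega^{(p)}$, it is nilpotent on $\mc H_1$. Thus $o\in S_r$ and $\ul\omega_{0,o}=\pi\mc H_1$.

Choose $a\in\mc O_E$ with $a\equiv1\pmod{\mf p}$ and $a\equiv0\pmod{\bar{\mf p}}$. Let $g$ be the identity on $\mc A_2$ and $(1+a\pi^{r-1})/(1+\bar a\pi^{r-1})$ on $\mc A_1$. It is a unit at $p$ and $g\bar g=1$. It acts on $\mc H_1$ as $1+\pi^{r-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmnolift}}
We have $\sigma_{\tilde w}\alpha=\varepsilon_r-\varepsilon_1$, and $X_{\varepsilon_1-\varepsilon_r}$ kills the representation $V$ of \S\ref{seclaporta}. By Proposition \ref{proppower}, $\vartheta_{\tilde w,\alpha}^p=0$ on $\mc V$. The operator $\vartheta_{\tilde w,\alpha}$ kills $A_\chi$ and commutes with the multiplication maps, which are equivariant and associative. Hence $\theta_r^p=0$.

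Now let $k_1>k_{n-1}\geq0$. Suppose that $\widetilde\Theta$ is a Hecke-equivariant differential operator on $S_r$ from $\ul\omega^{\ul k,m}$ to $\ul\omega^{\ul k+\ul\Delta_r,m-1}$, or to $\ul\omega^{\ul k,m}\otimes\mc V(\nu)$. Suppose that it respects the filtrations and induces $\theta_r$, or $\Theta$. In the first case the filtration on the target is shifted by $r-1$, the degree of $\det\ul\omega$ in $\ul\omega_0$.

Take $o$ and $g$ as in Lemma \ref{lempoint}. Through the level structure, $g$ gives an element of $\mathbf G(\mathbb A^{p,\infty})$ which fixes a lift of $o$ to the tower. It acts on the completed local ring $R$ of $S_r$ at $o$. It acts semilinearly on $\mc H\otimes R$, commuting with $\nabla$ and $\Ver$; we normalise the action to be that of $g$ on the fibre. Being a differential operator, $\widetilde\Theta$ extends to completions, where it commutes with $g$. Since $g$ acts trivially on the fibre of the target,
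\begin{equation}\label{vanish}
\widetilde\Theta(gf-f)(o)=0\qquad\text{for all }f\in\ul\omega^{\ul k,m}\otimes R.
\end{equation}
We construct an $f$ that violates this.

\subsubsection*{A basis over $R$}
The connected part of the one-dimensional $p$-divisible group $\mc A[\bar{\mf p}^\infty]$ is a formal group of constant height $r$ over $R$. Isomorphisms between one-dimensional formal groups of the same exact height form a pro-finite \'etale scheme, see \cite[IV.1]{HT}. So there is a unique isomorphism with the constant formal group that extends the identity at $o$. By uniqueness, it is compatible with $g$. The Dieudonn\'e module of the dual group is $\ker\Ver^r$, with Hodge filtration $\ul\omega_0$. Hence $\ker\Ver^r\cong\mc H_1\otimes R$, and $g$ acts on the constant sections as it does on $\mc H_1$. In particular $\ul\omega_0\otimes R$ has a $g$-fixed basis $e_1,\dots,e_{r-1}$. We choose it so that $e_1(o)=(g-1)e_0$ for a generator $e_0$ of $(\mc H/\ul\omega)_o$.

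The solutions of $\Ver\,\bar v=\bar v^{(p)}$ in $\ul\omega_\mu\otimes R$ contain a basis $\bar v_1,\dots,\bar v_{n-r}$. They are determined by their values at $o$, so they are fixed by $g$. Combining the two constructions, we also get a $g$-fixed generator of $\det\mc H\otimes R$, which we suppress from the notation.

Lift $\bar v_i$ to $v_i\in\ul\omega\otimes R$ and put $h_i=gv_i-v_i$. Then $h_i\in\ul\omega_0\otimes R$ and $h_i(o)=0$. Use \eqref{ks} and $e_0$ to identify the cotangent space at $o$ with $\ul\omega_{\mu,o}$. The action of $g$ on it is trivial, and $(\nabla v_i)(o)\equiv e_0\otimes\bar v_i$ modulo $\ul\omega_o\otimes\ul\omega_{\mu,o}$. Therefore
\begin{equation}\label{derivative}
(\nabla h_i)(o)=(g-1)\big((\nabla v_i)(o)\big)=e_1\otimes\bar v_i.
\end{equation}

\subsubsection*{The test section}
The ring $\bigoplus_{\ul k}\mathbb S^{\ul k}$ is a ring of functions on the space of tuples $(\ell_1,\dots,\ell_{n-1})$ of linear forms. It is generated by the minors $y_1\wedge\dots\wedge y_j=\det(\ell_a(y_b))_{a,b\le j}$, and in particular its fibre at $o$ is a domain.

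Since $k_1>k_{n-1}$, the diagram of $\ul k$ has a column of length $j$ with $1\le j\le n-2$. Let $M=y_1\wedge\dots\wedge y_j$, where the $y_b$ are distinct members of our basis of $\ul\omega\otimes R$, with $y_1=v_1$ and no $y_b$ equal to $e_1$. For each other column take a wedge of distinct basis vectors that includes $e_1$, and let $M'$ be the product of these. Put $f=MM'$. It is homogeneous in $e_1,\dots,e_{r-1}$, say of degree $N$.

The section $gf$ is obtained from $f$ by substituting $v_i+h_i$ for $v_i$. So $gf-f$ lies in step $N+1$ of the filtration. Its class $\bar h$ in the graded piece is obtained by applying to $f$ the derivation that sends $v_i$ to $h_i$ and kills the $e_i$. In particular $\bar h(o)=0$, so $(\Theta\bar h)(o)$ depends only on the symbol of $\Theta$.

Let $E_i$ be the derivation that sends $v_i$ to $e_1$ and kills the other basis vectors. It kills $M'$. By \eqref{derivative}, up to a generator of $(\mc H/\ul\omega)_o^\vee$,
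\[
(\theta_r\bar h)(o)=A_r(o)\,M'\sum_{i=1}^{n-r}\bar v_i\,E_i(M).
\]
Evaluate the sum at $\ell_1=v_1^*+e_1^*$ and $\ell_b=y_b^*$ for $2\le b\le j$, where stars denote the dual basis. Only the term $i=1$ contributes, and it gives $1$. So $(\theta_r\bar h)(o)\ne0$, and therefore also $(\Theta\bar h)(o)\ne0$. One of these is the class of $\widetilde\Theta(gf-f)(o)$, which contradicts \eqref{vanish}.\qed

\end{document}
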